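\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs}
\usepackage[left=2.5cm, right=2.5cm]{geometry}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\rs}{\widehat{\C}}
\newcommand{\hg}{\hat g}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cor}{\langle \prod_{i=1}^N V_{\alpha_i}(z_i) \rangle}

\title[Smoothness of Liouville correlation functions]{Smoothness of Liouville correlation functions by a change of variables}
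\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Oikarinen's theorem that the correlation functions of Liouville Conformal Field Theory on the sphere are smooth. We move the insertions by a diffeomorphism of the plane and differentiate the covariance of the transported field. All derivatives of this covariance are bounded, so no singular integrals arise and no fusion estimates are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

Fix $\gamma \in (0,2)$ and $\mu>0$, and put $Q = \frac{2}{\gamma}+\frac{\gamma}{2}$. To a smooth diagonal metric $g(z)|dz|^2$ on the Riemann sphere $\rs$, with scalar curvature $R_g$, one associates the action
\begin{align*}
S_L(X,g) = \frac{1}{\pi} \int_\C \big( |\partial_z X|^2 + \tfrac{Q}{4} R_g X g + \pi \mu e^{\gamma X} g \big) \, d^2z \,.
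\end{align*}
Liouville Conformal Field Theory, which goes back to Polyakov \cite{Pol}, studies the formal measure $e^{-S_L(X,g)}DX$. Its correlation functions $\cor_g$ are the integrals against this measure of products of the vertex operators $V_\alpha(z) = e^{\alpha (X(z) + \frac{Q}{2}\ln g(z))}$. David, Kupiainen, Rhodes and Vargas \cite{DKRV} constructed them as limits of expectations over a regularized Gaussian Free Field.

Regularity in the insertions $z_i$ is not apparent from this construction, because direct differentiation produces integrals that need not converge absolutely. Kupiainen, Rhodes and Vargas \cite{KRV} obtained two derivatives by combining cancellations in these integrals with fusion estimates, which bound a correlation function when insertions collide. Oikarinen \cite{Oik} obtained all derivatives from a fusion estimate for several colliding pairs and an induction over a class of singular kernels, and later carried the method over to compact surfaces \cite{Oik2}. Wu and Xu \cite{WX} recently found a different proof, in which Ward identities express the derivatives through Virasoro descendants. It builds on the theory of Segal amplitudes \cite{GKRV} and on their differentiability \cite{BGKR}.

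The proof given here uses only calculus for finite-dimensional Gaussian vectors. From Liouville theory it takes the existence of the limit that defines the correlation functions and, in order to change the background metric, the Weyl anomaly.

\subsection{Main result}

Let $U_N = \{ \bz \in \C^N : z_i \neq z_j \text{ for } i \neq j\}$.

\begin{theorem}[Oikarinen \cite{Oik}]\label{theorem}
Let $g(z)|dz|^2$ be a smooth diagonal metric on $\rs$, and let $\alpha_1,\dots,\alpha_N \in \R$ obey the Seiberg bounds
\begin{align}\label{seiberg}
\sum_{i=1}^N \alpha_i > 2Q\,, \qquad \alpha_i < Q \quad \text{for all } i\,.
\end{align}
Then $\bz \mapsto \cor_g$ belongs to $C^\infty(U_N)$.
\end{theorem}

\begin{remark}
The proof is quantitative. Let $G$ be the correlation function in the round metric and let $\delta(\bz) = \min\{1, \min_{i \neq j}|z_i-z_j|\}$. We show that for every multi-index $\kappa$
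\begin{align}\label{quantitative}
|\partial^\kappa G(\bz)| \leq C_{|\kappa|} \, \delta(\bz)^{-|\kappa|} \, G(\bz)\,, \qquad \bz \in U_N\,,
\end{align}
with constants that do not depend on $\bz$.
\end{remark}

\subsection{Perspectives}

Smoothness is needed to make sense of the higher Ward identities and BPZ equations \cite{BPZ}. In particular, Kupiainen and Oikarinen \cite{KO} use it, together with diffeomorphism covariance, to differentiate the correlation functions in the metric. Our argument runs in the opposite direction: it trades a motion of the insertions for a deformation of the covariance of the field. The closest precedent we know of is \cite{Oik2}, where variations of the conformal structure are treated by differentiating the Green function.

The individual tools are classical. The formula for differentiating a Gaussian expectation in its covariance is known as Price's theorem \cite{Pri}, and it underlies Kahane's convexity inequality \cite{Kah}. Using it to get bounds independent of the number of variables is routine for spin glasses \cite{Tal}. Deforming the coordinates so that a logarithmic interaction varies by a bounded difference quotient is a standard device for log gases \cite{Joh, LS}. What we add is the observation that these tools together prove Theorem \ref{theorem}.

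\section{Mathematical background}

\subsection{The regularized Gaussian Free Field}

We follow the conventions of \cite{Oik}. Let $\hg(x) = 4(1+|x|^2)^{-2}$ be the round metric. All derivatives of $\ln \hg$ of positive order are bounded on $\C$. The Gaussian Free Field $X$ is the centered Gaussian random distribution with covariance
\begin{align*}
\E[X(x)X(y)] = \ln \frac{1}{|x-y|} + h(x) + h(y)\,, \qquad h = -\tfrac14 \ln \hg + \tfrac12 \ln 2 - \tfrac14\,.
\end{align*}
Fix a smooth, radial, compactly supported probability density $\rho$ on $\C$ and set $\rho_\eps(x) = \eps^{-2}\rho(x/\eps)$. The Gaussian field $X_\eps = \rho_\eps * X$ has smooth sample paths, and its covariance is
\begin{align}\label{covariance}
K_\eps(x,y) = \ell_\eps(x-y) + (\rho_\eps * h)(x) + (\rho_\eps * h)(y)\,, \qquad \ell_\eps = \rho_\eps * \rho_\eps * \ln \tfrac{1}{|\cdot|}\,.
\end{align}
For each $k \geq 1$ there is a constant $c_k$ such that
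\begin{align}\label{log_bound}
|\nabla^k \ell_\eps(v)| \leq c_k |v|^{-k} \qquad \text{for all } \eps>0,\ v \neq 0\,.
\end{align}
Indeed, $\ell_1$ is smooth, and by the mean value property it equals $-\ln|v|$ for large $|v|$. This gives \eqref{log_bound} for $\eps=1$, and the general case follows from $\ell_\eps(v) = \ell_1(v/\eps) - \ln \eps$.

\subsection{Liouville correlation functions}

The total mass of the regularized chaos measure is
\begin{align*}
M_\eps = \int_\C e^{\gamma X_\eps(x) - \frac{\gamma^2}{2} K_\eps(x,x)} \hg(x) \, d^2x\,.
\end{align*}
It is positive, and it is almost surely finite because $\E M_\eps = 4\pi$. The regularized correlation function is
\begin{align*}
G_\eps(\bz) = 2 \int_\R e^{-2Qc} \, \E \Big[ \prod_{i=1}^N \eps^{\alpha_i^2/2} e^{\alpha_i (X_\eps(z_i) + \frac{Q}{2} \ln \hg(z_i) + c)} \; e^{-\mu e^{\gamma c} M_\eps} \Big] \, dc\,.
\end{align*}
Put $s = (\sum_i \alpha_i - 2Q)/\gamma$, which is positive by \eqref{seiberg}. Tonelli's theorem and the identity $\int_\R e^{\gamma s c - a e^{\gamma c}} dc = \gamma^{-1}\Gamma(s) a^{-s}$, valid for $a>0$, give
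\begin{align}\label{moment}
G_\eps(\bz) = A_\eps \, \E \Big[ e^{\sum_i \alpha_i (X_\eps(z_i) + \frac{Q}{2} \ln \hg(z_i))} M_\eps^{-s} \Big]\,,
\end{align}
where the constant $A_\eps>0$ does not depend on $\bz$. We use two facts from the construction of the theory. Both assume \eqref{seiberg}.

\begin{itemize}
\item[(A)] \emph{Existence} (\cite{DKRV}; see \cite[Section 2.1]{KRV} for the version with mollifiers). For each $\bz \in U_N$ the limit $G(\bz) = \lim_{\eps \to 0} G_\eps(\bz)$ exists in $(0,\infty)$. By definition, $\cor_{\hg} = G(\bz)$.
\item[(B)] \emph{Weyl anomaly} (\cite[Theorem 3.11]{DKRV}). If $g = e^\varphi \hg$ with $\varphi \in C^\infty(\rs)$, then $\cor_g = e^{A(\varphi)} G(\bz)$, where $A(\varphi) \in \R$ does not depend on $\bz$.
\end{itemize}

\subsection{The first derivative of a Gaussian expectation}

Let $T \subset \R^d$ be open. We write $\partial_l$ and $\partial^\kappa$ for derivatives in $t \in T$, and $D_a$ for the derivative in the coordinate $y_a$ of $y = (y_0,\dots,y_n) \in \R^{n+1}$. Here is Price's theorem in the form we need. The covariance matrix may be degenerate.

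\begin{lemma}\label{price}
Let $Y(t)$, $t \in T$, be Gaussian vectors in $\R^{n+1}$ whose means $m_a(t)$ and covariances $\Sigma_{ab}(t)$ are smooth in $t$. Suppose that $F \in C^\infty(\R^{n+1})$ and its derivatives of order at most two are $O(e^{A|y|})$ for some $A>0$. Then $t \mapsto \E F(Y(t))$ is $C^1$ and
\begin{align}\label{price_formula}
\partial_l \, \E F(Y) = \sum_{a} (\partial_l m_a) \, \E [D_a F(Y)] + \frac12 \sum_{a,b} (\partial_l \Sigma_{ab}) \, \E [D_a D_b F(Y)]\,.
\end{align}
\end{lemma}

\begin{proof}
If $F$ has compact support, then $\widehat F$ is a Schwartz function, and \eqref{price_formula} follows by differentiating
\begin{align*}
\E F(Y(t)) = (2\pi)^{-n-1} \int \widehat F(\xi) \, e^{i \xi \cdot m(t) - \frac12 \xi \cdot \Sigma(t) \xi} \, d\xi
\end{align*}
under the integral sign. In general, apply this to $F_R(y) = F(y)\theta(y/R)$, where $R \geq 1$ and $\theta \in C_c^\infty$ equals $1$ on the unit ball. The derivatives of $F-F_R$ of order at most two are bounded by $Ce^{A|y|}\mathbf{1}_{|y| \geq R} \leq C e^{-R} e^{(A+1)|y|}$, and $\E e^{(A+1)|Y(t)|}$ is locally bounded in $t$. Hence $\E F_R(Y(t))$ and the corresponding right-hand side of \eqref{price_formula} converge locally uniformly as $R \to \infty$, which proves the claim.
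\end{proof}

\section{A dimension-free estimate}

Fix $s>0$, and for $n \geq 1$ consider the following discrete version of the random variable in \eqref{moment}:
\begin{align*}
\Phi(y) = e^{y_0} \, (e^{y_1} + \dots + e^{y_n})^{-s}\,, \qquad y \in \R^{n+1}\,.
\end{align*}
For a word $\ba = a_1 \dots a_j$ of length $|\ba|=j$ in the letters $0,\dots,n$, write $D_\ba = D_{a_1} \cdots D_{a_j}$.

\begin{lemma}\label{words}
Let $P_j(\lambda) = \prod_{i=0}^{j-1}(\lambda+2i)$. For all $n \geq 1$ and $j \geq 0$,
\begin{align*}
\sum_{|\ba|=j} |D_\ba \Phi| \leq P_j(1+s) \, \Phi\,.
\end{align*}
\end{lemma}

\begin{proof}
For $\beta \in \Z_{\geq 0}^{n+1}$ and $r>0$ put $\Phi_{\beta,r}(y) = e^{\beta \cdot y} (e^{y_1}+\dots+e^{y_n})^{-r}$. With $e_0,\dots,e_n$ the standard basis, we have $\Phi = \Phi_{e_0,s}$ and
\begin{align*}
D_b \Phi_{\beta,r} = \beta_b \Phi_{\beta,r} - r \mathbf{1}_{b \geq 1} \Phi_{\beta+e_b,r+1}\,, \qquad \sum_{b=1}^n \Phi_{\beta+e_b,r+1} = \Phi_{\beta,r}\,.
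\end{align*}
We claim that $\sum_{|\ba|=j} |D_\ba \Phi_{\beta,r}| \leq P_j(\lambda) \Phi_{\beta,r}$ for all $\beta$ and $r$, where $\lambda = |\beta|+r$ and $|\beta| = \sum_b \beta_b$. This is trivial for $j=0$. If it holds for $j$, the two identities give
\begin{align*}
\sum_{b=0}^n \sum_{|\ba|=j} |D_\ba D_b \Phi_{\beta,r}| \leq \big( |\beta| P_j(\lambda) + r P_j(\lambda+2) \big) \Phi_{\beta,r} \leq \lambda P_j(\lambda+2) \Phi_{\beta,r} = P_{j+1}(\lambda) \Phi_{\beta,r}\,,
\end{align*}
which is the claim for $j+1$.
\end{proof}

\begin{definition}
A family $\sF \subset C^\infty(T)$ is \emph{tame} if $\sup_{f \in \sF} \sup_{T} |\partial^\kappa f| < \infty$ for every multi-index $\kappa \neq 0$.
\end{definition}

No bound is imposed on the functions themselves. This matters because our variances diverge as $\eps \to 0$.

\begin{proposition}\label{estimate}
Let $\sF$ be tame. There are constants $C_k$, depending only on $k$, $s$ and $\sF$, with the following property. For any $n \geq 1$ and any Gaussian vectors $Y(t)$ in $\R^{n+1}$ whose means $m_a$ and covariances $\Sigma_{ab}$ all belong to $\sF$, the function $u(t) = \E \Phi(Y(t))$ is smooth and
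\begin{align}\label{relative}
|\partial^\kappa u| \leq C_{|\kappa|} \, u \quad \text{on } T, \text{ for every multi-index } \kappa\,.
\end{align}
\end{proposition}

\begin{proof}
Put $u_\ba(t) = \E[D_\ba \Phi(Y(t))]$. By Lemma \ref{words}, every derivative of $\Phi$ is $O(e^{y_0 - s y_1})$. So Lemma \ref{price} shows that each $u_\ba$ is $C^1$, with
\begin{align}\label{recursion}
\partial_l u_\ba = \sum_b (\partial_l m_b) \, u_{\ba b} + \frac12 \sum_{b,c} (\partial_l \Sigma_{bc}) \, u_{\ba bc}\,.
\end{align}
It follows that all the $u_\ba$ are smooth. We show by induction on $k$ that
\begin{align}\label{induction}
\sum_{|\ba|=j} |\partial^\kappa u_\ba| \leq C_{k,j} \, u \qquad \text{for all } j \geq 0 \text{ and } |\kappa| \leq k\,,
\end{align}
where $C_{k,j}$ depends only on $k$, $j$, $s$ and $\sF$. For $k=0$, take expectations in Lemma \ref{words}. Suppose \eqref{induction} holds for $k$, and let $B$ bound the derivatives of orders $1,\dots,k+1$ of all members of $\sF$. Apply $\partial^\kappa$ with $|\kappa|=k$ to \eqref{recursion}, use the Leibniz rule and sum over $\ba$. The result is
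\begin{align*}
\sum_{|\ba|=j} |\partial^\kappa \partial_l u_\ba| \leq 2^k B \, (C_{k,j+1} + C_{k,j+2}) \, u\,,
\end{align*}
which gives \eqref{induction} for $k+1$. The case $j=0$ of \eqref{induction} is \eqref{relative}.
\end{proof}

\section{Sketch of the proof}

Once $M_\eps$ is replaced by a Riemann sum, \eqref{moment} takes the form treated in Proposition \ref{estimate}. However, the covariances are not tame as functions of $\bz$, since the $z_i$-derivative of $K_\eps(x,z_i)$ is of size $|x-z_i|^{-1}$ down to distances of order $\eps$. This is the singularity that has to be controlled in \cite{KRV, Oik}.

It arises only because $z_i$ moves while $x$ stays still. We therefore move every point of the plane, using a diffeomorphism $\psi_t$ that carries the insertions to their new positions. This is merely a change of variables in the integral $M_\eps$. For a deformation $\psi_t(x) = x + t w(x)$ with $w$ Lipschitz, the singular part of the covariance becomes
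\begin{align*}
\ln \frac{1}{|\psi_t(x)-\psi_t(y)|} = \ln \frac{1}{|x-y|} - \ln \Big| 1 + t \, \frac{w(x)-w(y)}{x-y} \Big|\,.
\end{align*}
The first term does not depend on $t$. For small $t$, every $t$-derivative of the second term is bounded uniformly in $x$ and $y$. Thus Proposition \ref{estimate} applies, and it remains to pass to the limit in \eqref{relative}.

\section{Proof of smoothness}

\subsection{Moving the insertions}

Fix a smooth function $\chi: \C \to [0,1]$ with $\chi(0)=1$ and $\chi(x)=0$ for $|x| \geq 1$. Put $L = \sup|\nabla \chi|$ and
\begin{align*}
T = \Big\{ t \in \C^N : \sum_{i=1}^N |t_i| < \frac{1}{2L} \Big\}\,,
\end{align*}
which is a bounded convex open subset of $\R^{2N}$. Given $\bz \in U_N$, write $\delta = \delta(\bz)$ and define
\begin{align*}
\psi_t(x) = x + \delta \sum_{i=1}^N t_i \, \chi\Big( \frac{x-z_i}{\delta} \Big)\,, \qquad t \in T,\ x \in \C\,.
\end{align*}
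Then $\psi_t(z_i) = z_i + \delta t_i$. The map $\psi_t - \mathrm{id}$ is smooth and $\frac12$-Lipschitz. Therefore $\psi_t$ is a diffeomorphism of $\C$, and with $J_t$ its Jacobian determinant,
\begin{align}\label{bilipschitz}
|\psi_t(x)-\psi_t(y)| \geq \tfrac12 |x-y|\,, \qquad J_t(x) \geq \tfrac14\,.
\end{align}
In particular $\bz + \delta t \in U_N$ for all $t \in T$.

\begin{lemma}\label{tame}
As $\eps>0$, $\bz \in U_N$ and $x,y \in \C$ vary, the functions
\begin{align*}
t \mapsto \ln J_t(x)\,, \qquad t \mapsto \ln \hg(\psi_t(x))\,, \qquad t \mapsto K_\eps(\psi_t(x),\psi_t(y))
\end{align*}
form a tame family on $T$.
\end{lemma}

\begin{proof}
The Jacobian $J_t(x)$ is a polynomial of degree at most two in the real coordinates of $t$, with coefficients bounded in terms of $L$. Since $J_t(x) \geq \frac14$, the functions $\ln J_t(x)$ are tame.

The map $t \mapsto \psi_t(x)$ is affine, and $|\partial_l \psi_t(x)| \leq \delta \leq 1$. Each derivative of positive order of $\ln \hg$ and of $\rho_\eps * h$ is bounded on $\C$, uniformly in $\eps$. Hence the functions $\ln \hg(\psi_t(x))$ and $(\rho_\eps * h)(\psi_t(x))$ are tame.

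By \eqref{covariance}, it remains to consider $\ell_\eps(v(t))$, where $v(t) = \psi_t(x)-\psi_t(y)$. If $x=y$, this function is constant. If $x \neq y$, then $v$ is affine, $|\partial_l v| \leq L|x-y|$, and $|v| \geq \frac12|x-y|$ by \eqref{bilipschitz}. So for $|\kappa| = k \geq 1$ the bound \eqref{log_bound} yields
\[
|\partial^\kappa \ell_\eps(v(t))| \leq c_k |v(t)|^{-k} \, (L|x-y|)^k \leq c_k (2L)^k\,. \qedhere
\]
\end{proof}

\subsection{Passing to the limit}

\begin{lemma}\label{limits}
Let $u_1,u_2,\dots$ be positive smooth functions on $T$ that satisfy \eqref{relative} with the same constants $C_k$. If they converge pointwise to a finite function $u$, then $u$ is smooth and satisfies \eqref{relative} with these constants.
\end{lemma}

\begin{proof}
We have $|\partial_l \ln u_p| \leq C_1$. As $T$ is bounded and convex, this gives $\sup_T u_p \leq C u_p(0)$ with $C$ independent of $p$. The sequence $u_p(0)$ converges, so the $u_p$ are uniformly bounded. By \eqref{relative}, so are their derivatives of any fixed order. The Arzel\`a--Ascoli theorem gives a subsequence that converges locally uniformly together with all derivatives. Its limit is $u$, and \eqref{relative} passes to the limit.
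\end{proof}

\subsection{Proof of Theorem \ref{theorem}}

Fix $\bz \in U_N$ and $\eps>0$. For $t \in T$ and $x \in \C$, define the jointly Gaussian variables
\begin{align*}
W(t) &= \sum_{i=1}^N \alpha_i \Big( X_\eps(\psi_t(z_i)) + \tfrac{Q}{2} \ln \hg(\psi_t(z_i)) \Big)\,, \\
Z(t,x) &= \gamma X_\eps(\psi_t(x)) - \tfrac{\gamma^2}{2} K_\eps(\psi_t(x),\psi_t(x)) + \ln \hg(\psi_t(x)) + \ln J_t(x)\,.
\end{align*}
Their means, and their covariances at equal $t$, are linear combinations of the functions in Lemma \ref{tame}. The coefficients and the number of terms depend only on $\gamma$ and $(\alpha_i)_{i=1}^N$. So these means and covariances all lie in a single tame family $\sF$, which does not depend on $\eps$ or $\bz$.

Changing variables by $\psi_t$ gives $M_\eps = \int_\C e^{Z(t,x)} d^2x$. Thus \eqref{moment} reads
\begin{align}\label{transported}
G_\eps(\bz + \delta t) = A_\eps \, \E \Big[ e^{W(t)} \Big( \int_\C e^{Z(t,x)} \, d^2x \Big)^{-s} \Big]\,.
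\end{align}
For integers $R,p \geq 1$, let $x_1,\dots,x_n$ be the $n = 4R^2p^2$ points of $p^{-1}\Z^2$ in the square $\Lambda_R = [-R,R)^2$, and set
\begin{align*}
u_{\eps,R,p}(t) = A_\eps \, \E \Big[ e^{W(t)} \Big( p^{-2} \sum_{a=1}^n e^{Z(t,x_a)} \Big)^{-s} \Big]\,.
\end{align*}
This is a positive constant times $\E\Phi(Y(t))$ with $Y(t) = (W(t), Z(t,x_1),\dots,Z(t,x_n))$. Constant factors do not affect \eqref{relative}. By Proposition \ref{estimate}, $u_{\eps,R,p}$ therefore satisfies \eqref{relative} with constants independent of $\eps$, $R$, $p$ and $\bz$.

We claim that for each fixed $t \in T$
\begin{align}\label{three_limits}
G(\bz+\delta t) = \lim_{\eps \to 0} \, \lim_{R \to \infty} \, \lim_{p \to \infty} u_{\eps,R,p}(t)\,,
\end{align}
and that each of the three limits is finite and positive. As $p \to \infty$, the Riemann sums converge almost surely to $\int_{\Lambda_R} e^{Z(t,x)} d^2x$, because $Z(t,\cdot)$ is continuous. The random variable inside the expectation is at most
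\begin{align*}
\exp\Big( W(t) + s \sup_{x \in \Lambda_R} |Z(t,x)| \Big)\,.
\end{align*}
This is integrable by the Cauchy--Schwarz inequality, since the supremum norm of a continuous Gaussian field on a compact set has all exponential moments (Fernique's theorem \cite{Fer}). By dominated convergence, the innermost limit is the right-hand side of \eqref{transported} with $\Lambda_R$ in place of $\C$. As $R \to \infty$, the integral over $\Lambda_R$ increases to $M_\eps<\infty$, so these finite expectations decrease to $G_\eps(\bz+\delta t)>0$. The last limit is (A). This proves \eqref{three_limits}.

Apply Lemma \ref{limits} to each of the three limits in turn. We find that $t \mapsto G(\bz+\delta t)$ is smooth on $T$ and satisfies \eqref{relative}. Since $\bz \in U_N$ was arbitrary, $G \in C^\infty(U_N)$, and \eqref{relative} at $t=0$ is the bound \eqref{quantitative}.

Finally, every smooth diagonal metric on $\rs$ equals $e^\varphi \hg$ for some $\varphi \in C^\infty(\rs)$. By (B), its correlation function is a constant multiple of $G$, and is therefore smooth. \qed

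\begin{thebibliography}{99}

\bibitem{BGKR} G. Baverez, C. Guillarmou, A. Kupiainen, R. Rhodes, \emph{Semigroup of annuli in Liouville CFT}, preprint (2024).

\bibitem{BPZ} A. A. Belavin, A. M. Polyakov, A. B. Zamolodchikov, \emph{Infinite conformal symmetry in two-dimensional quantum field theory}, Nuclear Phys. B \textbf{241} (1984), 333--380.

\bibitem{DKRV} F. David, A. Kupiainen, R. Rhodes, V. Vargas, \emph{Liouville quantum gravity on the Riemann sphere}, Comm. Math. Phys. \textbf{342} (2016), 869--907. arXiv:1410.7318.

\bibitem{Fer} X. Fernique, \emph{Int\'egrabilit\'e des vecteurs gaussiens}, C. R. Acad. Sci. Paris S\'er. A \textbf{270} (1970), 1698--1699.

\bibitem{GKRV} C. Guillarmou, A. Kupiainen, R. Rhodes, V. Vargas, \emph{Segal's axioms and bootstrap for Liouville theory}, arXiv:2112.14859.

\bibitem{Joh} K. Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. \textbf{91} (1998), 151--204.

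\bibitem{Kah} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec \textbf{9} (1985), 105--150.

\bibitem{KO} A. Kupiainen, J. Oikarinen, \emph{Stress-energy in Liouville conformal field theory}, J. Stat. Phys. \textbf{180} (2020), 1128--1166. arXiv:1911.05359.

\bibitem{KRV} A. Kupiainen, R. Rhodes, V. Vargas, \emph{Local conformal structure of Liouville quantum gravity}, Comm. Math. Phys. \textbf{371} (2019), 1005--1069. arXiv:1512.01802.

\bibitem{LS} T. Lebl\'e, S. Serfaty, \emph{Fluctuations of two dimensional Coulomb gases}, Geom. Funct. Anal. \textbf{28} (2018), 443--508.

\bibitem{Oik} J. Oikarinen, \emph{Smoothness of correlation functions in Liouville conformal field theory}, Ann. Henri Poincar\'e \textbf{20} (2019), 2377--2406. arXiv:1807.10559.

\bibitem{Oik2} J. Oikarinen, \emph{Stress-energy in Liouville conformal field theory on compact Riemann surfaces}, arXiv:2108.06767.

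\bibitem{Pol} A. M. Polyakov, \emph{Quantum geometry of bosonic strings}, Phys. Lett. B \textbf{103} (1981), 207--210.

\bibitem{Pri} R. Price, \emph{A useful theorem for nonlinear devices having Gaussian inputs}, IRE Trans. Inform. Theory \textbf{4} (1958), 69--72.

\bibitem{Tal} M. Talagrand, \emph{Mean Field Models for Spin Glasses, Volume I}, Springer, 2011.

\bibitem{WX} B. Wu, S. Xu, \emph{Ward identities: a geometric point of view and applications}, arXiv:2608.11550.

\end{thebibliography}

\end{document}
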